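\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\title{Stability of singular Legendre submanifolds\\ of arbitrary corank.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an infinitesimally Legendre stable integral map-germ of any corank, $C^\infty$ or holomorphic, is Legendre stable, homotopically Legendre stable, finitely determined and equivalent to an algebraic germ. We characterise these germs algebraically. Conversely, stability implies infinitesimal stability for unobstructed germs, a class which contains all germs of corank at most one. This extends Ishikawa's theorem of Arnol'd--Mather type beyond corank one. We also show that stable germs exist in every corank and that they have moduli.
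\end{abstract}

\section{Introduction.}

The stability of a Legendre immersion can be read off from its generating family \cite{AGV}. For integral mappings with singular points, Ishikawa \cite{I05} found a direct criterion, following work in symplectic geometry \cite{Gi,I96}. He proved that, for germs {\it of corank at most one}, Legendre stability is equivalent to infinitesimal stability, and to an algebraic condition on an open Whitney umbrella. The later theory of frontals of Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO} keeps this hypothesis on the Legendre lift. We know of no such criterion without it.

The hypothesis is used in an essential way. A germ of corank one is recovered by integration from freely chosen functions, so that nearby germs are joined by paths and the integral jets form a manifold. In higher corank the equation of integrability is really non-linear (cf. \cite{MNO}). For example, the constant germ $(\KK^2,0)\to\KK^5$ has the infinitesimal integral deformation
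$$
\delta p=(x_1,0),\quad \delta q=(x_2,0),\quad \delta r=0 .
$$
No integral deformation has this velocity, because $dp\wedge dq$ would pull back to $t^2dx_1\wedge dx_2+O(t^3)$.

Yet germs of higher corank cannot be perturbed away. Consider the stable front
$$
(x,\lambda)\mapsto(x^2,\ \lambda,\ \lambda x^3).
$$
Replace $x^2$ by any stable equidimensional germ, and $x^3$ by generators of its ramification module. We will see that the result is again stable, and that its Legendre lift can have any corank.

In this paper we remove the hypothesis on the corank from the algebraic characterisation, and from the implications leading from infinitesimal stability to stability. In place of the homotopy method we use Newton's method. It needs the linearised problem to be solvable only at the given germ, so the singularities of the space of integral mappings do no harm. For the converse implications we assume that the germ is unobstructed. This is automatic in corank at most one. We do not know whether it can be omitted in general.

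Generating functions of deformations, their module structure and the ramification module are taken from \cite{I96,I05}, and the description of deformations by fronts from \cite{MNO}. The iteration in the $C^\infty$ case is modelled on the analytic smoothing of Moser and Zehnder \cite{Mo,Z}, and its linear estimates come from H\"ormander's division theorem \cite{H}. For rigidity in analytic families of singular Lagrange and Legendre varieties, as opposed to their parametrisations, see \cite{SS,Ga,Hw}.

The results are stated in \S\ref{main}. We study the infinitesimal condition in \S\ref{inf} and formal determinacy in \S\ref{det}. The estimates of \S\ref{div} are applied to perturbations in \S\ref{pert}. The main theorem is proved in \S\ref{stab}, and the examples are treated in \S\ref{ex}.

Mappings are $C^\infty$ if $\KK=\R$ and holomorphic if $\KK=\C$, unless we say otherwise. A {\it Nash germ} is one given by algebraic power series. References to \cite{I05} follow the numbering of its arXiv version.

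\section{Main results.}\label{main}

By Darboux's theorem for Legendre fibrations, we may take $W=\KK^{2n+1}$ with coordinates $(p,y,z)$, contact form $\alpha=dz-p\,dy$ and Legendre fibration
$$
\pi:W\to Z=Y\times\KK,\qquad \pi(p,y,z)=(y,z),\qquad Y=\KK^n .
$$
We write a germ $f:(N,0)=(\KK^n,0)\to(W,0)$ as $f=(p,q,r)$, and call $\varphi=\pi\circ f=(q,r)$ its {\it front}. It is {\it integral} if $dr=p\,dq$. {\it Legendre equivalence} is equivalence by diffeomorphisms of $N$ and contactomorphisms of $W$ preserving the fibration. The latter are the lifts $L_\tau$ of diffeomorphisms $\tau$ of $Z$ to $W\subset PT^*Z$.

An integral germ $f$ is {\it Legendre stable} if every integral representative $U\to W$ has a neighbourhood in which each integral mapping has, at some point of $U$, a germ Legendre equivalent to $f$. We use the topology of uniform convergence of all derivatives on compact sets. Stability in this sense implies stability in the Whitney topology, which is used in \cite{I05}. The germ is {\it homotopically Legendre stable} if each one-parameter integral deformation is trivialised by a family of Legendre equivalences, base points being allowed to move.

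{\it All infinitesimal conditions below are conditions on the Taylor series of $f$.} Let $\OO=\OO_N$, $\OO_Y$, $\OO_Z$, $\OO_W$ be the rings of formal power series, with maximal ideals $m=m_N$, $m_Y$, $m_Z$, $m_W$. Set
$$
VI_f=\{(\delta p,\delta q,\delta r)\in\OO^{2n+1}\mid d\delta r=p\,d\delta q+\delta p\,dq\},
$$
$$
VI_f^k=VI_f\cap m^{k+1}\OO^{2n+1},\qquad T_f=tf(V_N)+wf(VL_W).
$$
Here $tf(\xi)=df(\xi)$, $wf(X)=X\circ f$, and $V_N$, $VL_W$ consist of the formal vector fields on $N$ and the formal Legendre vector fields on $W$. We call $f$ {\it unobstructed} if, for every $k$, it has an integral deformation $(f_\lambda)$, $\lambda\in(\KK^s,0)$, whose velocities $\pa f_\lambda/\pa\lambda_i|_{\lambda=0}$ span $VI_f/VI_f^k$.

Put
$$
A_f=f^*\OO_W,\qquad R_f=\{h\in\OO\mid dh\in\OO\,d(A_f)\}.
$$
We call $f$ an {\it umbrella} if $R_f=A_f$ and the ideal of $n\times n$ minors of $df$ has height at least $2$, or is the unit ideal. In corank at most one the umbrellas are exactly the open Whitney umbrellas \cite[Proposition 3.1]{I05}. Let $k_0$ be the least $k$ with $A_f\cap m^{k+1}\subset m_W^{n+2}A_f$. It exists by Chevalley's lemma.

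\begin{Th}\label{Main}
For an integral map-germ $f:(\KK^n,0)\to(W,0)$ of arbitrary corank, the following conditions are equivalent.

{\rm (is)} $VI_f=T_f$.

{\rm (t)} $VI_f=T_f+VI_f^k$ for every $k$.

{\rm (a)} $f$ is an umbrella, and $1,p_1,\dots,p_n$ generate $A_f$ over $\OO_Z$.

{\rm (a$'$)} $f$ is an umbrella, and $1,p_1,\dots,p_n$ span $A_f/m_ZA_f$.

{\rm (a$''_k$)} $(k\ge k_0)$ $f$ is an umbrella, and $1,p_1,\dots,p_n$ span $A_f/(m_ZA_f+A_f\cap m^{k+1})$.

{\rm (su)} $f$ is Legendre stable and unobstructed.

{\rm (hsu)} $f$ is homotopically Legendre stable and unobstructed.

\noindent If they hold, then $f$ is Legendre equivalent to a Nash germ. Moreover there is an integer $k$ such that every integral germ with the same $k$-jet as $f$ is Legendre equivalent to $f$.
\end{Th}

\begin{Prop}\label{unob}
An integral germ $f=(p,q,r)$ is unobstructed if it has corank at most one, or if it is an umbrella, or if $q$ is a stable map-germ. In each of these cases, therefore, Legendre stability, homotopical Legendre stability and {\rm (is)} are equivalent.
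\end{Prop}

The first case is that of \cite[Theorem 2.2]{I05}, where (t) appears as transversality in the integral jet spaces. The next result shows that the remaining cases contain many new germs.

\begin{Th}\label{Examples}
Let $Q=\KK[[x_1,\dots,x_k]]/(g_1,\dots,g_k)$ be finite-dimensional, with all $g_i$ of order at least $2$. Then, for some $n$, there is a Legendre stable germ $(\KK^n,0)\to(\KK^{2n+1},0)$ of corank $k$ whose front has local algebra $Q$. For some $n$ there are uncountably many pairwise non-contactomorphic Legendre stable germs of corank $3$.
\end{Th}

In corank at most one, by contrast, the stable germs fall into finitely many contactomorphism classes for each $n$.

\section{Infinitesimal deformations.}\label{inf}

We recall some facts from \cite[\S\S5, 6]{I05}. The {\it generating function} of $v=(\delta p,\delta q,\delta r)$ is $i_v\alpha=\delta r-p\,\delta q$, and the equation of $VI_f$ reads
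$$
d(i_v\alpha)=\delta p\,dq-\delta q\,dp .
$$
Hence $v\mapsto i_v\alpha$ maps $VI_f$ onto $R_f$. Its kernel $VI'_f$ is an $\OO$-module containing $tf(V_N)$. If $X_H$ is the contact vector field with Hamiltonian $H$, then $X_H\circ f$ has generating function $H\circ f$. The field $X_H$ is Legendre exactly when $H$ is affine in $p$. So the generating functions of elements of $T_f$ form the module
$$
M_f=\OO_Z\cdot1+\textstyle\sum_i\OO_Z\cdot p_i\ \subset A_f\subset R_f .
$$
If $H\circ f=0$, then $X_{KH}\circ f=(K\circ f)\,X_H\circ f$ for every function $K$.

The next lemma is the formal version of an argument in \cite[\S6]{I05}.

\begin{Lem}\label{Hartogs}
If the maximal minors of $df$ generate an ideal of height at least $2$, or the unit ideal, then $VI'_f=tf(V_N)$.
\end{Lem}

\Proof Over the fraction field of $\OO$, the image of $(dp,dq)$ is a Lagrange subspace. For $v\in VI'_f$ the vector $(\delta p,\delta q)$ is skew-orthogonal to it. Hence $v=df(\xi)$, where $\xi$ has entries in the fraction field. By Cramer's rule $J\xi\in\OO^n$ for every maximal minor $J$. These minors have no common factor, so $\xi\in\OO^n$. \QED

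\begin{Prop}\label{alg}
The conditions {\rm (is)}, {\rm (t)}, {\rm (a)}, {\rm (a$'$)} and {\rm (a$''_k$)} are equivalent. They imply that $q$ is finite.
\end{Prop}

\Proof (a) $\Rightarrow$ (is): Since $R_f=M_f$, any $v\in VI_f$ is congruent modulo $T_f$ to an element of $VI'_f$. Apply Lemma \ref{Hartogs}.

(is) $\Rightarrow$ (a): Taking generating functions gives $R_f=M_f=A_f$. We first show that $\OO$ is finite over $\OO_Z$. Let $\rho$ be the generic rank of $df$.

If $\rho=n$, let $J\ne0$ be a maximal minor. Then $J\,dx_i\in\OO\,d(A_f)$ for all $i$, so $J^2\OO\subset R_f=M_f$. Thus $\OO\cong J^2\OO$ is finite over $\OO_Z$.

If $\rho<n$, the $\OO$-module $VI'_f/tf(V_N)$ has rank $2n-2\rho>0$, and so contains a copy of $\OO$. By (is), it is an $\OO_Z$-linear image of the module of Hamiltonians $H$ which are affine in $p$ and satisfy $H\circ f=0$. That module is a submodule of $\OO_Z^{n+1}$. So again $\OO$ is finite over $\OO_Z$.

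On a formal arc on which $q$ vanishes, $r$ also vanishes, because $dr=p\,dq$. Hence $q$ is finite and $\rho=n$. The inclusion $J^2\OO\subset A_f$ now shows that $\OO$ is the normalisation of $A_f$.

Suppose that an irreducible $h$ divides all the maximal minors. Then $df(\xi)=hv$ for some $\xi\in\OO^n\setminus h\OO^n$ and $v\in VI'_f$. Write $v=df(\xi')+X_H\circ f$. The derivation $\zeta=\xi/h-\xi'$ of the fraction field satisfies $df(\zeta)=X_H\circ f$, so it preserves $A_f$. By Seidenberg's theorem \cite{Se}, a derivation of a Noetherian domain containing $\mathbf Q$ preserves its normalisation. Thus $\zeta\in\OO^n$, a contradiction.

(a) $\Leftrightarrow$ (a$'$) is Nakayama's lemma over the complete ring $\OO_Z$, and (a$'$) $\Rightarrow$ (a$''_k$) is trivial.

(a$''_k$) $\Rightarrow$ (a$'$): Put $Q=A_f/m_ZA_f$. We have $\dim Q/m_W^{n+2}Q\le n+1$, so $m_W^{n+1}Q=0$ by Nakayama's lemma. Hence the quotient in (a$''_k$) is $Q$ itself.

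(t) $\Leftrightarrow$ (is): The condition $v\in T_f$ is a system of linear equations for Taylor coefficients, each involving finitely many unknowns. Such a system is solvable when all its finite subsystems are. \QED

Suppose now that $q$ is finite. Then $\OO$ is a free $\OO_Y$-module, with a basis of monomials $e_1,\dots,e_\mu$. The same holds for convergent and for algebraic series, when $q$ is such a series. Also $\det dq\neq0$, so that $\delta p$ is determined by $\psi=(\psi_q,\psi_r)=(\delta q,\delta r)$. Let $\Omega^1$ be the module of formal $1$-forms on $N$, and define
$$
D:\OO^{n+1}\to\Omega^1/\OO\,dq,\qquad D\psi=d\psi_r-p\,d\psi_q,
$$
$$
A(\xi,\eta)=d\varphi(\xi)+\eta\circ\varphi,
$$
where $\xi$ and $\eta$ are vector fields on $N$ and $Z$. Since $r$ satisfies a monic equation of degree $\mu$ over $\OO_Y$, the image of $A$ does not change if we take $\eta$ to be polynomial in $z$ of degree less than $\mu$. Then $A$ and $D$ are homomorphisms of finite $\OO_Y$-modules, and
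\begin{equation}\label{exact}
\mbox{(is)}\iff \ker D=\mathrm{image}\,A .
\end{equation}
For holomorphic $f$, this condition is unchanged if convergent series are used, by faithful flatness.

Finally, near $0$ the front $\varphi$ is an immersion on a dense set, and there its tangent planes determine $f$. Hence {\it a right-left equivalence between $\varphi$ and another front lifts to a Legendre equivalence}. The same is true for formal germs and for families.

\section{Finite determinacy and algebraic models.}\label{det}

Two identities will be used repeatedly. Let $f$ be integral and let $G=(P,\Phi)$ be any mapping, with $\Phi=\varphi+\psi$. Then
\begin{equation}\label{quad}
d\psi_r-p\,d\psi_q=(P-p)\,dq+\theta,\qquad \theta=G^*\alpha+(P-p)\,d\psi_q .
\end{equation}
If $\sigma=\id-\xi$ and $\tau=\id-\eta$, then $\tau\circ\Phi\circ\sigma=\varphi+\psi^+$, where
\begin{equation}\label{new}
\begin{split}
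\psi^+={}&[\psi-A(\xi,\eta)]+[\varphi\circ\sigma-\varphi+d\varphi(\xi)]\\
&+[\psi\circ\sigma-\psi]-[\eta\circ\Phi\circ\sigma-\eta\circ\varphi].
\end{split}
\end{equation}
The last three brackets are of second order in $(\psi,\xi,\eta)$.

\begin{Lem}\label{formal}
If $f$ satisfies {\rm (is)}, there is $k$ such that every formal integral germ with the same $k$-jet as $f$ is formally Legendre equivalent to $f$.
\end{Lem}

\Proof Let $I=m_Y\OO$, an $m$-primary ideal. We write $c$ for various constants depending only on $f$. Let $G$ be integral, with $\psi\in I^l\OO^{n+1}$ and $l$ large.

By (\ref{quad}), $(P-p)dq\in I^{l-1}\Omega^1$. The Artin--Rees lemma gives $P-p\in I^{l-c}\OO^n$, and hence $\theta\in I^{2l-c}\Omega^1$. Apply the Artin--Rees lemma to $D$, and then, using (\ref{exact}), to $A$. We obtain $(\xi,\eta)$ with coefficients in $m_Y^{l-c}$ such that $\psi-A(\xi,\eta)\in I^{2l-c}\OO^{n+1}$.

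By (\ref{new}), the integral germ $L_\tau\circ G\circ\sigma$ has $\psi^+\in I^{2l-c}\OO^{n+1}$. For large initial $l$, the iteration of this step converges formally. \QED

We use Artin's theorem \cite{A68,A69} (see also \cite{R}): a formal solution of a system of convergent, respectively algebraic, power series equations is approximated to any order by convergent, respectively algebraic, solutions. To apply it we must turn the differential equation $dr=p\,dq$ into a system without derivatives.

\begin{Lem}\label{Nash}
A formal integral germ $(p,q,r)$ with $q$ finite is approximated to any order by integral Nash germs.
\end{Lem}

\Proof Let $q_0$ be a Taylor polynomial of $q$ with $q-q_0\in I^2\OO^n$. Its components also generate $I$. Write
$$
q=q_0+\sum a_k(q)e_k,\qquad r=\sum b_k(q)e_k ,
$$
where the $a_k$ have order at least $2$. With the $a_k$ as independent variables, put $F(x,y,a)=q_0(x)+\sum a_ke_k(x)-y$. Differentiating $F(x,q,a(q))=0$ gives
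$$
d_xF=E\,dq,\qquad E=1-\sum e_k\,a_k'(q),
$$
and the matrix $E$ is invertible. Hence $dr=p\,dq$ is equivalent to
\begin{equation}\label{noder}
\sum b_k\,de_k-\Big(\sum c_ke_k\Big)\,d_xF=0
\end{equation}
at $y=q$, where the $c_k(y)$ are defined by
\begin{equation}\label{pp}
p=\Big(\sum c_k(q)e_k\Big)E+\sum e_k\,b_k'(q).
\end{equation}

The ring of algebraic series in $(x,y,a)$ modulo $F$ is free over the algebraic series in $(y,a)$, with basis $e_k$. Expand the left side of (\ref{noder}) in this basis and equate the coefficients to zero. This is an algebraic system in $(y,a,b,c)$. It is solved by $a(y),b(y),c(y)$, since the $e_k$ are independent over $\OO_Y$.

Approximate this solution by an algebraic one. Define a new $q$ from $F(x,q,a(q))=0$ by the implicit function theorem, a new $r$ as $\sum b_k(q)e_k$, and a new $p$ by (\ref{pp}). The resulting Nash germ is integral and approximates the given one. \QED

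The following is a special case of results of Shiota and Kerner; see \cite{K}. We include the short proof.

\begin{Lem}\label{LR}
Let $\varphi=(q,r)$ and $\varphi'$ be analytic germs $(\KK^n,0)\to(Z,0)$, with $q$ finite. If they are formally right-left equivalent, they are analytically right-left equivalent.
\end{Lem}

\Proof Let $\tau\circ\varphi=\varphi'\circ\sigma$ formally. Let $\chi(y,z)$ be the characteristic polynomial of $r$ over $\OO_Y$. Replace $\tau$ by its remainder $\sum_{l<2\mu}t_l(y)z^l$ on division by $\chi^2$. This changes neither its $1$-jet nor $\tau\circ\varphi$. Write $\sigma=\sum w_k(q)e_k$. By the preparation theorem,
$$
\sum t_l\,r(x)^l-\varphi'\Big(\sum w_ke_k(x)\Big)=\sum F_k(q(x),t,w)\,e_k(x),
$$
with $F_k$ convergent near $(0,t(0),w(0))$. The equivalence amounts to $F_k(y,t(y),w(y))=0$ for all $k$. A convergent solution with the same $1$-jet gives the required diffeomorphisms. \QED

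\section{Division with bounds.}\label{div}

In this section all functions are holomorphic, and $B(b,\eps)$ is a complex ball. The letters $c$ and $\nu$ denote positive constants independent of $b$ and $\eps$, which may change from line to line. As $\eps$ is small, constant factors are absorbed in $\eps^{-\nu}$.

We start from \cite[Proposition 7.6.5]{H}: {\it Let $P$ be a matrix of polynomials on $\C^M$ and $\omega$ a neighbourhood of $0$. There are a neighbourhood $\omega'$ of $0$ and constants $C,\nu$ such that, for every $\zeta\in\C^M$ and every $u$ holomorphic on $\zeta+\omega$, there is $u'$ holomorphic on $\zeta+\omega'$ with}
$$
Pu'=Pu,\qquad \sup_{\zeta+\omega'}|u'|\le C(1+|\zeta|)^\nu\sup_{\zeta+\omega}|Pu| .
$$

\begin{Lem}\label{division}
Let $P$ be a matrix of Nash germs on $(\C^n,0)$. For all sufficiently small $|b|$ and $\eps$, and all $u$ holomorphic on $B(b,\eps)$, there is $u'$ on $B(b,c\eps)$ with $Pu'=Pu$ and $\sup|u'|\le\eps^{-\nu}\sup|Pu|$.
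\end{Lem}

\Proof First let $P$ be polynomial, of degree $e$. The map $(\zeta,t)\mapsto\zeta/t$ sends the ball of radius $1/4$ about $(b/\eps,1/\eps)$ into $B(b,\eps)$. Apply the quoted result at this point to $t^eP(\zeta/t)$ and $u(\zeta/t)$, and restrict to $t=1/\eps$.

In general, by the Artin--Mazur description of Nash germs \cite{AM}, we have $P(y)=\widetilde P(\gamma(y))$. Here $\widetilde P$ is a polynomial matrix, $\gamma(0)=0$, and the graph of $\gamma$ is defined near $0$ by polynomials $F_1(y,w),\dots,F_s(y,w)$ with $\pa F/\pa w$ invertible. Then $P(y)-\widetilde P(w)=\sum F_iP_i$, with $P_i$ holomorphic near $0$. So, on the $\eps$-ball about $(b,\gamma(b))$, the function $P(y)u(y)$ is the image of a holomorphic vector under the polynomial matrix $(\widetilde P,F_1\cdot1,\dots,F_s\cdot1)$. Apply the first case and restrict to the graph. \QED

In the rest of this section and in \S\ref{pert}, {\it $f$ is a Nash germ satisfying {\rm (is)}}. We complexify it if $\KK=\R$. Choose a small neighbourhood $X$ of $0\in\C^n$ such that $q$ maps $X$ properly onto a ball, $q^{-1}(0)=\{0\}$, and the $e_k$ form a basis of the direct image of the structure sheaf. We may assume that $|f|<1/4$ and that each derivative of $f$ is bounded on $X$. Put
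$$
\Omega(b,\eps)=q^{-1}(B(b,\eps)),
$$
always with $|b|$ and $\eps$ small. This is a pseudoconvex open set. It contains the $c\eps$-ball about each point of $\Omega(b,\eps/2)$, so Cauchy's inequalities cost only powers of $\eps$. We need two further facts.

(i) {\it A function $u$ on $\Omega(b,\eps)$ is $\sum u_k(q)e_k$, where $|u_k|\le\eps^{-\nu}\sup|u|$ on $B(b,c\eps)$.} Indeed, taking traces along $q$, we have $\mathrm{Tr}(ue_l)=\sum_k\mathrm{Tr}(e_ke_l)u_k$. The Nash matrix $(\mathrm{Tr}(e_ke_l))$ has non-zero determinant, and Lemma \ref{division} applies.

(ii) {\it Each component of $\Omega(b,\eps)$ has diameter at most $C\eps^{1/\mu}$.} Indeed $x_i$ satisfies a monic equation of degree $\mu$ with coefficients holomorphic in $q$. So on $\Omega(b,\eps)$ it lies within $C\eps^{1/\mu}$ of one of the $\mu$ roots over $b$.

\begin{Lem}\label{step}
Let $G=(P,\varphi+\psi)$ be holomorphic on $\Omega(b,\eps)$, with
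$$
|P|\le1,\qquad|\psi|\le\delta\le1,\qquad|G^*\alpha|\le\beta\le1 .
$$
Then there are a vector field $\xi$ on $\Omega(b,c\eps)$, and a vector field $\eta$ on $B(b,c\eps)\times\C$ which is polynomial in $z$ of degree less than $\mu$, such that
$$
|\xi|,\ |\eta|\le\eps^{-\nu}(\delta+\beta),\qquad |\psi-A(\xi,\eta)|\le\eps^{-\nu}(\delta^2+\beta).
$$
Norms of $\eta$ are taken on $|z|\le1$.
\end{Lem}

\Proof We decrease the radius by a constant factor finitely many times. By (\ref{quad}),
$$
(P-p)dq=d\psi_r-P\,d\psi_q-G^*\alpha .
$$
Lemma \ref{division}, applied to the Jacobian matrix of $q$ on balls in the source, gives $|P-p|\le\eps^{-\nu}(\delta+\beta)$. Hence $|\theta|\le\eps^{-\nu}(\delta^2+\beta)$.

For $a_k=(a_{k,q},a_{k,r})\in\OO_Y^{n+1}$ and $l_k\in\OO_Y^n$, put
$$
\Lambda(a,l)=\sum_k(a_{k,r}-p\,a_{k,q})\,de_k+\sum_ke_k\,l_k\,dq .
$$
In the bases given by the $e_k$, both $\Lambda$ and $A$ are Nash matrices on $Y$. We have $D(\sum a_ke_k)=0$ exactly when $\Lambda(a,l)=0$ for some $l$. So (\ref{exact}) says that the projection of $\ker\Lambda$ to the $a$-variables is the image of $A$. By faithful flatness and coherence, this holds for the analytic sheaves near $0$.

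Write $\psi=\sum a_k(q)e_k$. By (\ref{quad}), $\theta=\Lambda(a,l)$ for some holomorphic $l$. By (i) and Lemma \ref{division}, we also have $\theta=\Lambda(a',l')$ with $|a'|\le\eps^{-\nu}(\delta^2+\beta)$. Then $a-a'$ is a section of the image sheaf of $A$ over a ball. By Cartan's Theorem B it equals $A(\xi,\eta)$ for some holomorphic $(\xi,\eta)$. By (i) and Lemma \ref{division}, we may choose $(\xi,\eta)$ bounded by $\eps^{-\nu}(\delta+\beta)$. Finally $\psi-A(\xi,\eta)=\sum a'_k(q)e_k$. \QED

\section{Perturbations of algebraic germs.}\label{pert}

\begin{Prop}\label{holo}
Let $\KK=\C$. For each small $\eps_0$ there is $\delta_0>0$ with the following property. Every holomorphic integral mapping $g$ with $|g-f|\le\delta_0$ on $\Omega(0,\eps_0)$ has a germ Legendre equivalent to $f$.
\end{Prop}

\Proof Put $G_0=g$ and $\eps_j=c^j\eps_0$, with $c$ small. Suppose that $G_j$ is integral on $\Omega(0,\eps_j)$, with front $\Phi_j=\varphi+\psi_j$ and $|\psi_j|\le\delta_j$. Lemma \ref{step}, with $\beta=0$, gives $\xi_j,\eta_j$. Set
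$$
\sigma_j=\id-\xi_j,\qquad\tau_j=\id-\eta_j,\qquad G_{j+1}=L_{\tau_j}\circ G_j\circ\sigma_j .
$$
By (\ref{new}) and Cauchy's inequalities, $|\psi_{j+1}|\le\eps_j^{-\nu}\delta_j^2$ on $\Omega(0,\eps_{j+1})$.

If $\delta_0$ is small, we may therefore take $\delta_j=\delta_0^{(3/2)^j}$. Then $\sum\delta_j\eps_j^{-l}$ converges for every $l$, and is small for any given $l$. In particular all the compositions are defined, and the $p$-components stay bounded by $1$.

Let $S_j=\sigma_0\circ\dots\circ\sigma_{j-1}$ and $\Theta_j=\tau_0^{-1}\circ\dots\circ\tau_{j-1}^{-1}$. On balls about $0$ of radius comparable to $\eps_j$, we have
$$
\pi\circ g\circ S_j=\Theta_j\circ\Phi_j ,
$$
and $S_{j+1}-S_j$, $\Theta_{j+1}-\Theta_j$ are $O(\eps_j^{-\nu}\delta_j)$. So all Taylor coefficients of $S_j$ and $\Theta_j$ at $0$ converge, with linear parts near the identity, while those of $\psi_j$ tend to $0$. In the limit, the germ of $\pi\circ g$ at $\lim S_j(0)$ is formally equivalent to $\varphi$. Apply Lemma \ref{LR}. \QED

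In the real case a formal equivalence at one point does not suffice, because the singularities of $f$ need not be isolated. We perform the Newton step on many small balls at once and patch the results.

\begin{Prop}\label{smooth}
Let $\KK=\R$. There is an integer $k$ such that the following holds for all small $\rho>0$. Let $w:\R^n\to\R^{2n+1}$ be $C^\infty$, with support in the unit ball and $\|w\|_{C^k}\le\rho^k$. Suppose that $g=f+w$ is integral on $\{|x|\le\rho\}$. Then there are local $C^\infty$ diffeomorphisms $S$ and $\Theta$, with $\|S-\id\|_{C^1}\le\rho^2$, such that
$$
\Theta\circ\pi\circ g\circ S=\varphi\quad\mbox{on }\{|x|<\rho/2\}.
$$
\end{Prop}

\Proof Call a mapping between complex domains {\it real} if it commutes with conjugation. For a $C^\infty$ mapping $G:X\to\C^{2n+1}$, define its {\it defect} as the function
$$
\Delta(G)=|\db G|+|G^*\alpha| .
$$
For a $C^\infty$ mapping $\tau$ of $\C^{n+1}$ which is $C^1$-close to the identity, let $L_\tau(p,y,z)=(p',\tau(y,z))$, where $(-p',1)\,\pa\tau$ is proportional to $(-p,1)$. Then $L_\tau^*\alpha$ is a multiple of $\alpha$ up to $O(|\db\tau|)$, and $\db L_\tau=O(|\db\tau|+|\nabla\db\tau|)$.

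Take the usual almost holomorphic extension
$$
\widetilde w(x)=(2\pi)^{-n}\int e^{ix\cdot\zeta}\,\chi_0\big((1+|\zeta|^2)^{1/2}\im x\big)\,\widehat w(\zeta)\,d\zeta ,
$$
where $\chi_0$ is an even cut-off function equal to $1$ near $0$. It is real, $\db\widetilde w$ is flat on $\R^n$, and $\|\widetilde w\|_{C^l}\le C_l\|w\|_{C^{l+n+1}}$. Put $G_0=f+\widetilde w$. At real points of $\{|x|\le\rho\}$, the Taylor series of $G_0$ is holomorphic and integral. Hence, for every $R$,
\begin{equation}\label{def0}
\Delta(G_0)(x)\le C_R|\im x|^R\qquad(|\re x|\le\rho).
\end{equation}
Here and below $C_R$ depends only on $f$, $R$ and a bound for finitely many derivatives of $w$. Set
$$
\eps_0=\rho^{4\mu},\quad\eps_{j+1}=\eps_j^{3/2},\quad s_j=\eps_j^{1/(2\mu)},\quad\rho_0=3\rho/4,\quad\rho_{j+1}=\rho_j-s_j,
$$
$$
V_j=\{x\mid|\re x|\le\rho_j,\ |\im x|\le s_j,\ |\im q(x)|\le\eps_j\}.
$$
Note that $\rho_j>\rho/2$. We shall construct real $C^\infty$ vector fields $\xi_j$, compactly supported in $X$, and $\eta_j$, polynomial in $z$. We put
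$$
\sigma_j=\id-\xi_j,\qquad\tau_j=\id-\eta_j,\qquad G_{j+1}=L_{\tau_j}\circ G_j\circ\sigma_j,
$$
and write $\pi\circ G_j=\varphi+\psi_j$. For a constant $\kappa$ chosen in Step 3, we prove by induction:

\smallskip
(A$_j$) $\delta_j:=\sup_{V_j}|\psi_j|\le\eps_j^\kappa$.

(B$_j$) The $C^3$ norms of $\xi_j$ and $\eta_j$ are at most $\eps_j^2$. For every $R$,
$$
|\db\xi_j(x)|\le C_R\Big(\frac{|\im q(x)|}{\eps_j}\Big)^R,\qquad
|\db\eta_j|+|\nabla\db\eta_j|\le C_R\Big(\frac{|\im y|}{\eps_j}\Big)^R .
$$

\noindent Condition (A$_0$) holds if $k$ is large. Assume (A$_j$), and (B$_l$) for $l<j$. Then $|G_j|\le1/2$ on $X$. The $G_l$ with $l\le j$, and the partial compositions of the $\sigma_l$, are real and uniformly bounded in $C^2$.

\smallskip
{\it Step 1: the defect is negligible.} We claim that, for every $R$,
\begin{equation}\label{defj}
\gamma_j:=\sup_{V_j}\Delta(G_j)\le C_R\,\eps_j^R .
\end{equation}
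For $x\in V_j$, put $x^j=x$ and $x^l=\sigma_l(x^{l+1})$. Let $q^l$ be the $y$-component of $G_l$, and set
$$
t_l=\max\{|\im q(x^{l+1})|,\ |\im q^l(x^l)|\}.
$$
The chain rule and (B$_l$) give, with a fixed constant $K\ge1$,
$$
\Delta(G_{l+1})(x^{l+1})\le K\,\Delta(G_l)(x^l)+C_R(t_l/\eps_l)^R .
$$

We bound $t_l$ in two ways. A real Lipschitz mapping increases imaginary parts at most by a constant factor. Hence $t_l\le Cs_j$, and likewise $|\im x^0|\le Cs_j$. On the other hand, $|x^{l+1}-x|$ and $|G_l(x^l)-G_j(x)|$ are at most $C\eps_l^2$, while $|\im q(x)|$ and $\delta_j$ are at most $\eps_j\le\eps_l^{3/2}$. Hence $t_l\le C\eps_l^{3/2}$. Combining the two bounds,
$$
t_l/\eps_l\le C\,(s_j/\eps_l)^{1/3}\,(\eps_l^{1/2})^{2/3}=C\,s_j^{1/3}.
$$
Since $|\re x^0|\le\rho$, we can use (\ref{def0}), and we get $\gamma_j\le C_R(j+1)K^js_j^{R/3}$. For small $\rho$ we have $(j+1)K^j\le\eps_j^{-1}$. As $R$ is arbitrary, (\ref{defj}) follows.

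Put $\beta_j=\eps_j^{-n-2}\gamma_j^{1/2}$. Using (\ref{defj}) for one fixed $R$, we have $\beta_j\le\eps_j^{2\kappa}$ if $k$ is large and $\rho$ is small.

\smallskip
{\it Step 2: local solutions.} Write $\eps=\eps_j$. For real $b$, let $\Omega_b$ be the union of those components of $\Omega(b,\eps)$ which meet $V_{j+1}$. By (ii) their diameters are at most $s_j/4$, so $\Omega_b\subset V_j$.

The set $\Omega_b$ is bounded and pseudoconvex. By H\"ormander's $L^2$ estimate \cite[Theorem 4.4.2]{H}, the equation $\db h=\db G_j$ has a solution on $\Omega_b$ with $\|h\|_{L^2}\le C\gamma_j$. We make $h$ real by averaging. The interior estimate for $\db$ gives $|h|\le C\eps^{-n}\gamma_j$ on $\Omega_b\cap\Omega(b,\eps/2)$. As $G_j-h$ is holomorphic and bounded there, $|\nabla^2h|\le C\eps^{-2}$ on $\Omega_b\cap\Omega(b,\eps/4)$. Interpolation then gives
$$
|h|+|\nabla h|\le C\eps\beta_j\quad\mbox{on }\Omega_b\cap\Omega(b,\eps/8).
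$$

Define $G^b=G_j-h$ on $\Omega_b$, and $G^b=f$ on the other components of $\Omega(b,\eps)$. On $\Omega(b,\eps/8)$ it satisfies the hypotheses of Lemma \ref{step}, with $\delta=\delta_j+\beta_j$ and $\beta=\beta_j$. We obtain holomorphic $\xi^b,\eta^b$, which we make real by averaging, such that
\begin{equation}\label{loc}
|\xi^b|,\ |\eta^b|\le\eps^{-\nu}(\delta_j+\beta_j),\qquad
|\psi_j-A(\xi^b,\eta^b)|\le\eps^{-\nu}(\delta_j^2+\beta_j).
\end{equation}
The first bound holds over $B(b,c\eps)$ and the second on $\Omega_b\cap\Omega(b,c\eps)$. On the latter set, Cauchy's inequality for $G^b-f$ also gives $|\nabla\psi_j|\le\eps^{-\nu}(\delta_j+\beta_j)$. If $\Omega_b$ is empty we put $\xi^b=\eta^b=0$.

\smallskip
{\it Step 3: patching.} Fix, independently of $j$, a lattice $\Gamma\subset\R^n$ and a real $C^\infty$ function $\chi$ on $\C^n$. We require that $\chi$ is supported in $B(0,c/2)$, that $\db\chi$ is flat on $\R^n$, and that $\sum_{a\in\Gamma}\chi(y-a)=1$ for $|\im y|\le c'$, with some $c'>0$. To obtain $\chi$, extend a bump function almost holomorphically, divide by the sum of its translates, and cut off in $\im y$. For $b\in\eps\Gamma$ put $\chi_b(y)=\chi((y-b)/\eps)$, and define
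$$
\xi_j=\sum_b(\chi_b\circ q)\,\xi^b,\qquad \eta_j=\sum_b\chi_b\,\eta^b .
$$
Only boundedly many terms are non-zero at any point. So, for all $l$,
\begin{equation}\label{Cl}
\|\xi_j\|_{C^l},\ \|\eta_j\|_{C^l}\le C_l\,\eps_j^{-\nu-l}(\delta_j+\beta_j).
\end{equation}
The operator $\db$ acts only on the $\chi_b$. Hence (B$_j$) holds if $\kappa\ge\nu+6$.

Let $x\in V_{j+1}$. Then $\sum\chi_b(q(x))=1$, and $x\in\Omega_b$ whenever $\chi_b(q(x))\neq0$. Moreover
$$
A(\xi_j,\eta_j)=\sum_b(\chi_b\circ q)\,A(\xi^b,\eta^b).
$$
So the first bracket of (\ref{new}) at $x$ is bounded by means of (\ref{loc}). The other brackets are bounded by means of (\ref{Cl}) and the estimate for $\nabla\psi_j$. After enlarging $\nu$, we have
\begin{equation}\label{rec}
\delta_{j+1}\le\eps_j^{-\nu}(\delta_j^2+\beta_j).
\end{equation}
This $\nu$ depends only on $f$. Choose $\kappa=2\nu+6$, then $k$ large, then $\rho$ small. Then $\delta_{j+1}\le2\eps_j^{2\kappa-\nu}\le\eps_{j+1}^\kappa$, which is (A$_{j+1}$).

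\smallskip
{\it Step 4: convergence.} By (\ref{defj}), $\beta_j=O(\eps_j^R)$ for all $R$. Suppose that $\delta_j\le\eps_j^R$ for large $j$, where $R\ge\kappa$. Then (\ref{rec}) gives $\delta_{j+1}\le\eps_{j+1}^{R+1}$ for large $j$. Hence $\delta_j=O(\eps_j^R)$ for all $R$.

By (\ref{Cl}), the $C^l$ norms of $\xi_j$ and $\eta_j$ are summable for every $l$. So $\sigma_0\circ\dots\circ\sigma_j$ and $\tau_j\circ\dots\circ\tau_0$ converge in $C^\infty$ to real mappings $S$ and $\Theta$, which are $C\eps_0^2$-close to the identity in $C^1$. The real ball of radius $\rho/2$ lies in every $V_j$, and $\delta_j\to0$. This gives the asserted equation. \QED

\begin{Cor}\label{actual}
An integral germ $g$ which is formally Legendre equivalent to the Nash germ $f$ is Legendre equivalent to it.
\end{Cor}

\Proof For $\KK=\C$ this is Lemma \ref{LR}. For $\KK=\R$, by Borel's lemma we may assume that $g-f$ is flat at $0$. Multiply $g-f$ by $\chi_1(x/\rho)$, where $\chi_1$ is a cut-off function equal to $1$ on the unit ball. The product has $C^k$ norm $o(\rho^k)$, so Proposition \ref{smooth} applies for small $\rho$.

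Thus the germ of $g$ at $0$ is equivalent to the germ of $f$ at $x_*=S^{-1}(0)$. Comparing Taylor series, we see that the analytic germs of $f$ at $x_*$ and at $0$ are formally equivalent. By Lemma \ref{LR} they are equivalent. \QED

\section{Legendre stability.}\label{stab}

\noindent{\it Proof of Proposition \ref{unob}\,}: We prove the first assertion; the second then follows from Theorem \ref{Main}.

For an umbrella, Lemma \ref{Hartogs} shows that each element of $VI_f$ has the form $tf(\xi)+X_H\circ f$. Modulo $VI_f^k$ we may take $\xi$ and $H$ polynomial. Composing $f$ with the flows of finitely many such fields gives the required deformation.

In corank at most one we may assume, after a contactomorphism, that $q_i=x_i$ for $i<n$. Integral germs with these components correspond, by integration in $x_n$, to arbitrary triples $(q_n,p_n,r|_{x_n=0})$; compare \cite[Proposition 2.1]{I05}. In the same way, elements of $VI_f$ with $\delta q_i=0$ for $i<n$ correspond to arbitrary variations of the triple. These and $tf(V_N)$ span $VI_f$. So it suffices to add polynomials to the triple and to reparametrise.

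If $q$ is stable, we may assume that it is polynomial \cite{M69}. Modulo $T_f$, any element of $VI_f$ has $\delta q=0$, and then $d\delta r=\delta p\,dq$. Such $\delta r$ form the kernel of an $\OO_Y$-linear map of finite modules, so the convergent solutions are dense. For each of them, $(p+\lambda\delta p,\,q,\,r+\lambda\delta r)$ is integral. Combine finitely many of these with flows as above. \QED

\noindent{\it Proof of Theorem \ref{Main}\,}: By Proposition \ref{alg}, the first five conditions are equivalent. They imply that $f$ is an umbrella, and hence unobstructed.

(is) $\Rightarrow$ the last assertions: Take $k$ as in Lemma \ref{formal}. By Lemma \ref{Nash} there is an integral Nash germ $f^\natural$ with the same $k$-jet as $f$. It is formally equivalent to $f$, so it satisfies (is). Every integral germ with this $k$-jet, including $f$, is formally equivalent to $f^\natural$. By Corollary \ref{actual} it is equivalent to $f^\natural$.

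(is) $\Rightarrow$ (su): An equivalence between $f$ and $f^\natural$ carries small perturbations of $f$ to small perturbations of $f^\natural$ near $0$. Apply Proposition \ref{holo} or, after cutting off the perturbation, Proposition \ref{smooth}.

(is) $\Rightarrow$ (hsu): Let $f_t=(p_t,q_t,r_t)$ be an integral deformation, with fronts $\varphi_t$. The unfolding $\Phi(x,t)=(q_t,t,r_t)$ is the front of an integral germ $F$ in dimension $n+1$, whose additional $p$-component is $\pa_tr_t-p_t\,\pa_tq_t$.

Let $\mathcal K$ and $\mathcal T$ be the kernel of $D$ and the image of $A$, formed for $f_t$ with coefficients which are formal series in $t$ as well. They are finite $\OO_Y[[t]]$-modules, and $\mathcal T\subset\mathcal K$. Since $\det dq\ne0$, multiplication by $t$ is injective on the target of this relative $D$. Hence (\ref{exact}) gives $\mathcal K=\mathcal T+t\mathcal K$, and $\mathcal K=\mathcal T$ by Nakayama's lemma.

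This has two consequences. First, $F$ satisfies (is). Indeed, subtracting a multiple of $d\Phi(\pa_t)$ removes the $t$-component of an infinitesimal deformation of $\Phi$, and what remains lies in $\mathcal K$. Second, $\pa_t\varphi_t$ lies in $\mathcal K=\mathcal T$. So there are formal vector fields $\Xi$ and $H$ with
$$
d\Phi(\Xi)=H\circ\Phi,\qquad dt(H)=1 .
$$

By what was proved above, $\Phi$ is equivalent to a finite analytic germ. For such a germ, the pairs of related vector fields form the kernel of a homomorphism of finite modules over the target. Hence formal pairs are approximated by convergent ones. Transporting back, we obtain actual related vector fields $\Xi,H$ with $dt(H)(0)\ne0$. Divide $H$ by $dt(H)$, and $\Xi$ by $dt(H)\circ\Phi$. Their flows then trivialise $(\varphi_t)$, and the lifted flows trivialise $(f_t)$.

(hsu) $\Rightarrow$ (t): The velocity of a trivial deformation lies in $T_f$, and velocities span $VI_f/VI_f^k$.

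(su) $\Rightarrow$ (t): We use a form of Sard's argument going back to Mather \cite{M73}. Fix $k$, and let $(f_\lambda)$ be as in the definition of unobstructedness. Put $d_k=\dim VI_f/VI_f^k$. Shrink the domain so that the $k$-jets of the $\pa f_\lambda/\pa\lambda_i$ span a space of dimension at least $d_k$ at every $(x,\lambda)$. Let $\Psi(x,\lambda)=j^kf_\lambda(x)$.

The Legendre orbit of $j^kf(0)$ in $J^k(N,W)$ is an immersed submanifold. Cover it by countably many pieces, each defined in an open set by equations $h_1=\dots=h_e=0$ with independent differentials. For each piece and each $L\subset\{1,\dots,e\}$, let $\Sigma_L$ be the manifold on which the $h_l\circ\Psi$, $l\in L$, vanish and have independent differentials. By Sard's theorem, there are arbitrarily small $\lambda$ which are regular values of all the projections $\Sigma_L\to\KK^s$. By stability, for such a $\lambda$ the germ $g$ of $f_\lambda$ at some point $x$ is equivalent to $f$.

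Take a piece containing $\Psi(x,\lambda)$. Choose $L$ so that the $d(h_l\circ\Psi)$, $l\in L$, form a basis of the span of all the $d(h_l\circ\Psi)$ at $(x,\lambda)$. Then $d\Psi$ maps the tangent space of $\Sigma_L$ at this point into that of the orbit. Since $\lambda$ is a regular value, for each $i$ there is $u_i\in T_xN$ such that $d\Psi(u_i,\pa/\pa\lambda_i)$ is tangent to the orbit. This says that $\pa f_\lambda/\pa\lambda_i\in T_g+VI_g^k$. Hence
$$
\dim\,(T_g+VI_g^k)/VI_g^k\ \ge\ d_k=\dim VI_g/VI_g^k .
$$
So $VI_g=T_g+VI_g^k$, and the same holds for the equivalent germ $f$. \QED

\section{Stable germs of higher corank.}\label{ex}

The construction uses Ishikawa's versal openings \cite{I18}. It is modelled on the description of open Whitney umbrellas as conormal varieties of open swallowtails (cf. \cite{Gi,I96}).

\medskip
\noindent{\it Proof of Theorem \ref{Examples}\,}: We may take the $g_i$ to be polynomials. By \cite{M69}, the germ $g=(g_1,\dots,g_k)$ has a stable polynomial unfolding $q:(\KK^l,0)\to(\KK^l,0)$. It has corank $k$ and local algebra $Q$.

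The ramification module $R_q=\{h\mid dh\in\OO\,dq\}$ is the kernel of a homomorphism of finite modules over the target. So it has finitely many generators $1,h_1,\dots,h_s$, which we may take convergent, with $h_i(0)=0$. Write $dh_i=a_i\,dq$, and define a front on $\KK^l\times\KK^s$ by
$$
\varphi(x,\lambda)=\Big(q(x),\ \lambda,\ \sum_i\lambda_ih_i(x)\Big).
$$
It lifts to the integral germ $f$ with $p$-components $(\sum\lambda_ia_i,\ h_1,\dots,h_s)$. The kernel of $df(0)$ is $\ker dq(0)\times\{0\}$, so $f$ has corank $k$. The local algebra of $\varphi$ is $Q$.

We verify (\ref{exact}). Let $D\psi=0$. Since $q\times\id$ is infinitesimally stable, we may subtract an element of the image of $A$ and assume that $\psi=\psi_r\,\pa/\pa z$. Then $d\psi_r\in\OO\,dq+\OO\,d\lambda$. So each coefficient of $\psi_r$, as a series in $\lambda$, lies in $R_q$. Therefore
$$
\psi_r=c_0(q,\lambda)+\sum c_i(q,\lambda)\,h_i .
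$$
Now $c_0(q,\lambda)\,\pa/\pa z$ lies in the image of $A$, and so does
$$
c_i(q,\lambda)\,h_i\,\frac{\pa}{\pa z}=d\varphi\Big(c_i(q,\lambda)\frac{\pa}{\pa\lambda_i}\Big)-\Big(c_i\frac{\pa}{\pa\lambda_i}\Big)\circ\varphi .
$$
Thus $f$ satisfies (is), and it is Legendre stable by Theorem \ref{Main}.

For the last assertion, let $g$ consist of three quadratic forms in three variables with no common complex zero other than $0$. The algebra $\OO/m_W\OO$ of $f$ is invariant under contactomorphisms. It equals
$$
\KK[[x_1,x_2,x_3]]/(g,\bar h_1,\dots,\bar h_s),
$$
where $\bar h_i$ is the restriction of $h_i$ to zero unfolding parameters. Since $d\bar h_i\in\OO\,dg$, each $\bar h_i$ is a linear combination of $g_1,g_2,g_3$ modulo terms of order $3$. So the algebra determines the net of quadrics $\langle g_1,g_2,g_3\rangle$ up to $PGL_3$.

These nets form a non-empty open subset of a Grassmannian of dimension $9$, whereas $\dim PGL_3=8$. There are therefore uncountably many orbits. As $n=l+s$ takes only countably many values, uncountably many of them occur for one and the same $n$. \QED

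\end{document}
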